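# Nonsingular completions of linear orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every hypersurface in $\mathbb P^n$, with arbitrary singularities, we construct an explicit nonsingular projective completion of $\mathrm{PGL}(n+1)$ mapping onto the closure of its linear orbit. The construction works for every adjoint group. Up to blow-ups of boundary strata, the resulting varieties dominate all equivariant completions of the group.

We also determine the invariant valuations of an arbitrary affine variety with a reductive group action. This yields a classification of its normal affine models, in any complexity.

## §0. Introduction

This paper is about nonsingular varieties dominating linear orbit closures.

A hypersurface $C\subset\mathbb P^n$ determines a map from $G=\mathrm{PGL}(n+1)$ to the space of hypersurfaces, whose image is the linear orbit of $C$. To study the closure of this orbit, one wants an explicit nonsingular completion of $G$ to which the map extends. Aluffi and Faber built such completions for smooth plane curves [A-F1] and for most plane curves with positive dimensional stabilizer [A-F2]. In the second paper they note that they have no such construction for arbitrary singularities, and that imitating an embedded resolution of the curve does not appear to work. Their later computation of the degree [A-F3] takes a different route. Equivariant resolution of singularities shows that a completion exists, but does not describe it.

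The difficulty is that only left translations act on these completions. Completions for the two-sided action are well understood, starting from the wonderful completion of De Concini and Procesi [DC-P]. For the one-sided action the *complexity*, that is, the codimension of a general Borel orbit, equals the dimension of the flag variety. The embedding theory of Luna and Vust [L-V] has been made explicit in complexity at most one [Ti], for tori [A-H], and for actions with spherical orbits [La]. Already $\mathrm{PGL}(3)$ is outside these cases.

We show that the object to resolve is the divisor defined by $C$ in the *flag variety*, and that the resolution should keep all the $\mathbb P^1$-fibrations of the flag variety logarithmically smooth. Each such resolution carries an analogue of the wonderful completion.

The results are stated in §1. We construct the resolution in §2, using only finite covers, stable pointed rational curves and toroidal operations, and the completion in §3. The completion is built directly, and we do not factor it into blow-ups of the space of matrices. In §4 we turn to arbitrary actions of reductive groups. Knop [K1] proved that invariant valuations are arranged in simplicial cones, one over each valuation of the Borel quotient. We locate the walls of all these cones.

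The use of pointed curves and toroidal quotients follows Abramovich and de Jong [A-dJ]. Adjoining the roots of all derivatives of a polynomial is borrowed from Thom's lemma in cylindrical decomposition. The slice in §4 comes from the local structure theorem [BLV], [K2].

## §1. Statement of the main results

The ground field $k$ is algebraically closed, of characteristic 0. Let $G$ be a connected reductive group, $B=TU$ a Borel subgroup, $N$ the opposite maximal unipotent subgroup, and $S$ the set of simple roots. Choose root vectors $e_\beta$ in the Lie algebra $\mathfrak g$.

The flag variety $\mathcal B=B\backslash G$ contains $N$ as its big cell. Each $\alpha\in S$ defines a $\mathbb P^1$-fibration $\mathcal B\to P_\alpha\backslash G$. On $N$, its tangent direction is spanned by the vector field $D_\alpha(n)=e_{-\alpha}n$.

An effective divisor $H$ on $\mathcal B$ has an orbit map $G\to|H|$, $g\mapsto Hg^{-1}$. We write $\overline{\mathcal O}_H$ for the closure of the image. For the linear orbit of a hypersurface $C\subset\mathbb P^n$, take $H$ to be the pull-back of $C$ to $\mathcal B$.

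**Definition.** An *adapted pair* $(Y,\Delta)$ is a nonsingular projective variety with a simple normal crossing divisor, such that $Y^\circ=Y\setminus\Delta$ is an open subset of $N$, and each $D_\alpha$ is a rational section of a line *subbundle* $\mathcal T_\alpha\subset T_Y(-\log\Delta)$.

Assume that $G$ is adjoint. Let $\mathbf E$ be the total space of $\bigoplus_{\alpha\in S}\mathcal T_\alpha$. We embed $G^\circ=UTY^\circ\subset G$ as an open subset of $X^\circ=U\times\mathbf E$ by
$$utn\longmapsto\big(u,\ (\alpha(t)D_\alpha(n))_{\alpha\in S}\big).$$

**Theorem 1.1.** *Let $G$ be adjoint.*

1. *For every effective divisor $H$ on $\mathcal B$, the procedure of §2.3 gives an adapted pair with $Y^\circ\cap H=\emptyset$.*
2. *For every adapted pair there is a nonsingular projective equivariant completion $X=X(Y,\Delta)$ of $G$, containing $X^\circ$ as an open set which meets every orbit. The boundary $X\setminus G$ has simple normal crossings, with one component for each simple root and one for each component of $\Delta$.*
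3. *If $Y^\circ\cap H=\emptyset$, the orbit map extends to a morphism $X\to\overline{\mathcal O}_H$.*
4. *Every equivariant completion of $G$ is dominated by a variety obtained from some $X(Y,\Delta)$ by successively blowing up intersections of boundary components.*

This gives a local description of the orbit closure. Let $Z$ be the normalization of $\overline{\mathcal O}_H$ in $k(G)$. Let $Z^\circ\subset Z$ be the affine open set where the divisor misses the base point of $\mathcal B$. It meets every orbit.

**Corollary 1.2.** *For any adapted pair with $Y^\circ\cap H=\emptyset$,*
$$k[Z^\circ]^U=\bigoplus_{m\in\mathbb N^S}\Big\{s\in H^0\Big(Y,\bigotimes_\alpha\mathcal T_\alpha^{-m_\alpha}\Big)\ :\ s\text{ has no pole on }\mathcal B\setminus H\Big\}.$$
*On $\mathcal B$, we view $s$ as a rational section of the corresponding product of relative cotangent bundles.*

Now let $G$ be any connected reductive group, and $K$ the function field of an affine $G$-variety. Polarized projective varieties are covered through their cones. Put $F=K^B$. The $B$-eigenfunctions span an algebra
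$$\mathcal K=\bigoplus_{\lambda\in\Lambda}F\chi_\lambda,$$
where $\Lambda$ is the lattice of their weights, and $\chi_\lambda$ is chosen of weight $\lambda$, multiplicatively in $\lambda$.

A valuation $v$ of $F$ is *geometric* if it is zero, or a positive rational multiple of the order along a prime divisor on a normal model of $F$. Together with $\xi\in\mathrm{Hom}(\Lambda,\mathbb Q)$, it defines a valuation $w=(v,\xi)$ of $\mathcal K$:
$$w\Big(\sum\phi_\lambda\chi_\lambda\Big)=\min_\lambda\big(v(\phi_\lambda)+\langle\lambda,\xi\rangle\big).$$
We call $w$ *invariant* if it extends to a $G$-invariant valuation of $K$.

Knop's theorem [K1], [K2] provides a linearly independent set $\Sigma\subset\Lambda$ with the following property. For every geometric $v$, the $\xi$ for which $(v,\xi)$ is invariant form a translate of the cone
$$\{\xi:\ \langle\sigma,\xi\rangle\le0\text{ for all }\sigma\in\Sigma\}.$$
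The elements of $\Sigma$ are the *spherical roots*, which we are free to rescale.

For $\phi\in F$ and $\alpha\in S$, the function $e_{-\alpha}\phi$ is $U$-invariant, of weight $-\alpha$. Call $\alpha$ *mobile* if $e_{-\alpha}F\ne0$. In this case $e_{-\alpha}|_F=\chi_{-\alpha}D_\alpha$ for a derivation $D_\alpha$ of $F$.

**Theorem 1.3.** *Every mobile root is a spherical root. For each of the other spherical roots $\sigma$, suitably scaled, §4.2 gives a function $\phi_\sigma\in F^\times$ such that $(v,\xi)$ is invariant if and only if*
$$\langle\alpha,\xi\rangle\le\min_{\phi\in F^\times}v\Big(\frac{D_\alpha\phi}{\phi}\Big)\quad(\alpha\text{ mobile}),\qquad\langle\sigma,\xi\rangle\le v(\phi_\sigma)\quad(\sigma\text{ not mobile}).\tag{$*$}$$

To state the classification, we recall from [A-H] the description of the finitely generated normal graded subalgebras of $\mathcal K$ having the same fraction field as $\mathcal K$. They are the algebras
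$$R(\mathfrak D)=\bigoplus_{\lambda\in\omega^\vee\cap\Lambda}H^0(Y,\mathfrak D(\lambda))\chi_\lambda,\qquad\mathfrak D(\lambda)=\sum_E\min\langle\lambda,\Pi_E\rangle\,E,$$
of *proper polyhedral divisors* $\mathfrak D=\sum\Pi_E\otimes E$. Here $Y$ is a normal semiprojective model of $F$, and the $\Pi_E$ are polyhedra with a common pointed tail cone $\omega$. The divisors $\mathfrak D(\lambda)$ are $\mathbb Q$-Cartier and semiample, and big for interior $\lambda$.

The homogeneous height one primes of $R(\mathfrak D)$ have the following valuations, up to scale [H-S]:

— $(0,\xi)$, where $\xi$ spans a ray of $\omega$ and $\mathfrak D(\lambda)$ is big for $\lambda$ inside the dual facet;

— $(\mathrm{ord}_E,\xi)$, where $\xi$ is a vertex of $\Pi_E$ and $\mathfrak D(\lambda)|_E$ is big for $\lambda$ inside its normal cone.

We call these valuations *extremal*. Finally, a *color* is a $B$-stable prime divisor which is not $G$-stable. The colors are the same on all normal $G$-models of $K$.

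**Theorem 1.4.** *The map $A\mapsto A^U$ is a bijection from the coordinate rings of normal affine $G$-models of $K$ to the algebras $R(\mathfrak D)$ such that*

1. *no element of $R(\mathfrak D)$ has a pole along a color;*
2. *each extremal valuation satisfies $(*)$, or is a positive multiple of the restriction to $\mathcal K$ of the order along a color.*

## §2. Adapted pairs

We prove part (1) of Theorem 1.1. The variety $Y$ is built one coordinate at a time. This is possible because the vector fields $D_\alpha$ are simultaneously triangular.

### §2.1. Toroidal operations

Boundary components of toroidal embeddings are allowed to self-intersect. We write $\Omega(\log)$ for the logarithmic cotangent bundle. A unit $u$ on the interior is locally a monomial times a unit, so $d\log u$ is a section of this bundle.

A finite group acts *toroidally* if the stabilizer of each point preserves every boundary branch at that point and acts trivially on the tangent space to its stratum. The stabilizer then acts through the torus in a suitable formal chart.

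We use four standard operations ([KKMS], [A-dJ], [Ni]).

(a) Normalize a simple normal crossing pair in a Galois cover which is étale over the interior. By Abhyankar's lemma the result is toroidal, with toroidal Galois action.

(b) Take the normalized blow-up of an invariant fractional ideal generated by monomials. The variety and the action remain toroidal.

(c) Take the quotient by a toroidal action. The result is toroidal.

(d) Resolve a toroidal embedding toroidally, obtaining a simple normal crossing pair.

All four preserve projectivity, and the maps involved pull back $\Omega(\log)$ to $\Omega(\log)$.

When we say that differentials of algebraic functions *generate* $\Omega_Y(\log)$, we mean that they generate its pull-back to an alteration of $Y$ on which the functions are rational. The choice of alteration is irrelevant.

### §2.2. Adding one coordinate

An algebraic function is a *unit over* a ring if both it and its inverse are integral over that ring.

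**Lemma 2.1.** *Let $V$ be a projective simple normal crossing pair with affine interior $V^\circ$. Let $P\in k(V)[x]$ be nonzero and divisible by $x(x-1)$, and let $R$ be the set of roots of $P$ and of all its nonzero derivatives. Assume that differences of distinct elements of $R$ are units over $k[V^\circ]$. Then*
$$Y^\circ=\Big\{\prod_{r\in R}(x-r)\ne0\Big\}\subset V^\circ\times\mathbb A^1$$
*is the interior of a projective simple normal crossing pair $Y$, mapping to $V$, such that $\Omega_Y(\log)$ is generated by $\Omega_V(\log)$ and the forms $d\log(x-r)$, $r\in R$.*

*Proof.* Adjoining $R$ gives a Galois cover, étale over $V^\circ$, with group $\Gamma$. Apply (a). The cross-ratios of $R\cup\{\infty\}$ are units on the interior, and by (b) we can make them all regular maps to $\mathbb P^1$. On the resulting variety $\widetilde V$, the pointed line $(\mathbb P^1,R\cup\{\infty\})$ extends to a stable pointed curve $\mathcal C\to\widetilde V$.

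The variety $\mathcal C$ is toroidal, with boundary formed by the sections and the inverse image of the boundary of $\widetilde V$. It is log smooth over $\widetilde V$. The relative logarithmic cotangent bundle is generated by the forms $d\log(x-r)$, because the fibers are stable of genus 0.

The group $\Gamma$ acts on $\mathcal C$, fixing the section $\infty$. If this action is toroidal, then (c) and (d) conclude the proof. So let $y\in\mathcal C$ lie over $z\in\widetilde V$.

If $y$ is a marked point or a node, its stratum is étale over the stratum of $z$. The two branches of the fiber at a node cannot be exchanged, since exactly one of them leads to $\infty$. Thus the action is toroidal at $y$.

Otherwise $y$ is a nonspecial point of a component $L\cong\mathbb P^1$ of the fiber. It suffices to show that its stabilizer $\Gamma_y$ acts trivially on $L$. This group fixes $y$ and the special point of $L$ leading to $\infty$. We find a third fixed point.

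Let $R_L\subset R$ consist of the sections reached from $L$ through its other special points. Restrict to a formal arc through $z$ which is generically in the interior. Then $L$ has an affine coordinate $x'=(x-r)/(r'-r)$ for suitable $r,r'\in R$, and $R_L$ is the set of sections at which $x'$ has a finite limit.

Write a polynomial in the variable $x'$, and scale it to have nonzero reduction. The degree of the reduction is the number of roots with finite limit, counted with multiplicity. If this number is positive, differentiation lowers it by exactly one. As $R_L\ne\emptyset$, it follows that some $P^{(i)}$ has exactly one root in $R_L$. This root is fixed by $\Gamma_y$, and so is the special point of $L$ leading to it. ∎

### §2.3. The general case

The algebra $k[N]$ is a polynomial ring on $T$-eigenvectors, positively graded by height, and each $D_\alpha$ lowers the degree by one. Order the generators $x_1,\dots,x_d$ by degree. Then
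$$D_\alpha x_j\in k[x_1,\dots,x_{j-1}].$$
Let $\overline F_j$ be the algebraic closure of $k(x_1,\dots,x_j)$. The key consequence is that
$$D_\alpha(x_j-r)\in\overline F_{j-1}\qquad\text{for all }r\in\overline F_{j-1}.$$

Start from a nonzero polynomial $P_d$ vanishing on $H\cap N$. For $j=d,\dots,1$, given $P_j\in k[x_1,\dots,x_j]$:

— let $R_j\subset\overline F_{j-1}$ be the set of roots of $x_j(x_j-1)P_j$ and of its nonzero derivatives in $x_j$;

— choose a nonzero $P_{j-1}\in k[x_1,\dots,x_{j-1}]$ so that the following are units over $k[x_1,\dots,x_{j-1},1/P_{j-1}]$: the leading coefficient of $P_j$, the differences of distinct elements of $R_j$, and the nonzero functions $D_\alpha(x_j-r)$ with $\alpha\in S$, $r\in R_j$.

Now apply Lemma 2.1 for $j=1,\dots,d$, starting from a point. At each stage $P_j$ is a unit on the new interior, so the hypothesis holds at the next stage. We obtain a pair $Y$ whose interior lies in $N\setminus H$. Its logarithmic cotangent bundle is generated by the forms $d\log u$, where $u$ runs over the functions $x_j-r$. Each $u$ is a unit over $k[Y^\circ]$, and each $D_\alpha u$ is zero or a unit.

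Apply (a) to the cover defined by all these functions. The fractional ideal obtained by contracting $\Omega(\log)$ with $D_\alpha$ is generated by the $D_\alpha u/u$. It is therefore monomial, and it is Galois invariant. Apply (b) to the product of these ideals. Each becomes invertible, so the direction of each $D_\alpha$ defines a morphism to $\mathbb P(T_Y(-\log\Delta))$. These morphisms are invariant and descend to the quotient (c). After (d), we have an adapted pair. This proves part (1). ∎

**Example.** For plane curves, use the coordinates $(x,p,y)$, where $p$ is the slope of the line through the point $(x,y)$. The two vector fields are $\partial_p$ and $\partial_x+p\,\partial_y$. Pulling back an embedded resolution of $C$ takes care of the first, but not of the second.

Indeed, near a smooth branch $y=f(x)$ put $u=y-f(x)$ and $q=p-f'(x)$. The second field is $\partial_x+q\,\partial_u-f''\partial_q$. Multiplied by $u$, it becomes a logarithmic field which vanishes along $u=q=0$. Away from the flexes, two blow-ups over this curve remove the zero. Compare the two "global" blow-ups in [A-F2].

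## §3. The completion

In this section $G$ is adjoint and $(Y,\Delta)$ is adapted. Write $t_\alpha=\alpha(t)$. Locally on $Y$ we have $D_\alpha=m_\alpha\delta_\alpha$, where $\delta_\alpha$ generates $\mathcal T_\alpha$ and $m_\alpha$ is a monomial in the equations of $\Delta$. The fiber coordinates on $\mathbf E$ are $\tau_\alpha=t_\alpha m_\alpha$. The boundary $X^\circ\setminus G^\circ$ consists of the divisors $\tau_\alpha=0$ and the inverse image of $\Delta$.

### §3.1. Vector fields and valuations

We let $\mathfrak g$ act on functions by derivations, through left translation.

**Lemma 3.1.** *The algebra $\mathfrak g$ acts on $X^\circ$ by regular vector fields, tangent to each boundary component.*

*Proof.* In the coordinates $utn$, an element of $\mathfrak b$ is a $k[U]$-linear combination of vector fields on $U$ and of the fields $t_\beta\partial/\partial t_\beta=\tau_\beta\partial/\partial\tau_\beta$. Since $\mathrm{Ad}(u^{-1})e_{-\alpha}\in e_{-\alpha}+\mathfrak b$, we have
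$$e_{-\alpha}=-t_\alpha D_\alpha+\zeta_\alpha,\tag{1}$$
with $\zeta_\alpha$ of the same kind. In the coordinates of $\mathbf E$,
$$t_\alpha D_\alpha=\tau_\alpha\Big(\delta_\alpha+\sum_\beta\frac{\delta_\alpha m_\beta}{m_\beta}\,\tau_\beta\frac{\partial}{\partial\tau_\beta}\Big),$$
which is logarithmic. Finally, $\mathfrak b$ and the $e_{-\alpha}$ generate $\mathfrak g$. ∎

Call a derivation $\eta$ *bounded* for a valuation $w$ if $w(\eta a)\ge w(a)$ for all $a$. If $w$ is $G$-invariant, every $\eta\in\mathfrak g$ is bounded. Indeed, for regular $a$ the function $\eta a$ lies in the span of the translates of $a$, and the inequality passes to quotients.

**Lemma 3.2.** *Every $G$-invariant valuation $w$ of $k(G)$ has a center on $X^\circ$.*

*Proof.* Let $\chi(utn)=\lambda(t)$, with $\lambda$ a regular character. The functions $\eta\chi/\chi$, $\eta\in\mathfrak g$, are the coordinates of the map $utn\mapsto-\mathrm{Ad}^*(u)\lambda\in\mathfrak g^*$. This is a closed embedding of $U$, so they generate $k[U]$. Hence $w\ge0$ on $k[U]$.

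Let $y$ be the center on $Y$ of the restriction of $w$. Since $\delta_\alpha$ vanishes nowhere as a logarithmic field, there is $z\in k(Y)^\times$ such that $\delta_\alpha z/z$ is a unit at $y$. By (1),
$$w(\tau_\alpha)=w(\tau_\alpha\delta_\alpha z/z)=w(e_{-\alpha}z/z)\ge0.$$
Thus $w$ is nonnegative on $k[U]\otimes\mathcal O_{Y,y}[\tau_\alpha:\alpha\in S]$. ∎

### §3.2. End of the proof of Theorem 1.1

*Part (2).* The variety $X^\circ$ is quasi-projective, and $\mathrm{Pic}\,G^\circ=0$. So $X^\circ$ is embedded in a projective space by sections $a_0,\dots,a_r$ of $\mathcal O(M)$, with $M$ supported on the boundary.

As $\mathrm{Pic}\,G$ is finite, some $h\in k[G]$ vanishes exactly on the divisorial part of $G\setminus G^\circ$. Multiplying the $a_i$ by a power of $h$, and changing $M$ accordingly, we may assume that $a_i\in k[G]$. Let $W$ be the $G$-module they generate. It is also the $\mathfrak g$-module they generate, so Lemma 3.1 gives $W\subset H^0(X^\circ,\mathcal O(M))$.

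Therefore $W$ defines an embedding of $X^\circ$ in $\mathbb P(W^*)$ and an equivariant map $G\to\mathbb P(W^*)$, and the two agree on $G^\circ$. Let $X$ be the closure of the image. It contains $X^\circ$ and $G$ as open subsets.

Suppose that the closed invariant set $X\setminus GX^\circ$ is nonempty. An exceptional divisor of its normalized blow-up gives an invariant valuation whose center lies outside $X^\circ$. This contradicts Lemma 3.2. Hence $X=GX^\circ$, and $X$ is nonsingular. By Lemma 3.1 the closures of the boundary components of $X^\circ$ are $G$-stable, which gives the description of $X\setminus G$.

*Part (3).* By the Borel–Weil theorem, $|H|=\mathbb P(V)$ for a simple module $V$ of the simply connected cover of $G$. Let $x\in V$ be an equation of $H$. The orbit map is given by the functions $g\mapsto\ell(gx)$, $\ell\in V^*$. As a $\mathfrak g$-module, they are generated by the highest weight vector $f$, whose zero set is the inverse image of $H$.

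A power of $f$ is a unit on $G^\circ$. By Lemma 3.1, $\eta f/f$ is then regular on $X^\circ$ for all $\eta\in\mathfrak g$. The identity
$$\frac{\eta a}{f}=\eta\Big(\frac af\Big)+\frac af\cdot\frac{\eta f}{f}$$
shows inductively that $a/f$ is regular on $X^\circ$ for every $a$ in the module. So the orbit map is regular on $X^\circ$, and by equivariance on $X$.

*Part (4).* By the equivariant Chow lemma and linearization [Su], it suffices to resolve the map defined by a finite dimensional submodule $W\subset k[G]$. Let $f_1,\dots,f_s$ be $B$-eigenvectors generating $W$. Their zero sets are inverse images of divisors on $\mathcal B$. By part (1), we may assume that all $f_i$ are units on $G^\circ$.

Let $M_i$ be the boundary part of $\mathrm{div}f_i$ on $X$. By Lemma 3.1, the fractional ideal generated by $W$ agrees with $\sum_i\mathcal O(-M_i)$ on $X^\circ$. Both are $G$-stable, so they agree on $X$. Such a monomial ideal is made invertible by successive blow-ups of intersections of boundary components [Go]. ∎

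*Proof of Corollary 1.2.* The variety $Z$ is the Stein factorization of $X\to\overline{\mathcal O}_H$. So $k[Z^\circ]$ consists of the rational functions which are regular on $X^\circ$ and on $\{f\ne0\}\subset G$.

A $B$-eigenfunction is a monomial in the $t_\alpha$ times a function on $Y$. In other words, it is a rational section of some $\bigotimes\mathcal T_\alpha^{-m_\alpha}$, with $m\in\mathbb Z^S$. It is regular on $X^\circ$ exactly when $m\in\mathbb N^S$ and the section is regular on $Y$.

On the other hand, $U\backslash G$ is the fiber product over $\mathcal B$ of the relative tangent bundles with their zero sections removed. Regularity on $\{f\ne0\}$ is therefore regularity of the section on $\mathcal B\setminus H$. ∎

**Example.** For a binary form with $r\ge3$ distinct roots, take $Y=\mathbb P^1$ and $\Delta=H_{\rm red}$. The algebra is $\bigoplus_mH^0(\mathbb P^1,m(K+\Delta))$, the coordinate ring of the cone over a rational normal curve of degree $r-2$.

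## §4. Variations: arbitrary reductive group actions

### §4.1. A criterion for invariance

Fix an affine $G$-model $\mathrm{Spec}\,A$ of $K$. Let $P\supset B$ be the parabolic subgroup whose Levi factor has the simple roots orthogonal to $\Lambda$. Let $P_u$ be its unipotent radical. Every $B$-eigenvector in $A$ is a $P$-eigenvector. Choose one, $f$, whose weight $\lambda$ is orthogonal to no root $\beta$ of $P_u$, and put $u_\beta=e_{-\beta}f/f$.

The functions $\eta f/f$ define a $P$-equivariant map from $\mathrm{Spec}\,A_f$ to the affine space $\lambda+\mathfrak p^\perp\subset\mathfrak g^*$. The $u_\beta$ are coordinates on this space, and $P_u$ acts on it simply transitively. Thus $A_f=A_f^U\otimes k[u]$; this is the local structure theorem. Inverting all eigenvectors, we get a $\mathfrak g$-stable polynomial ring $\mathcal K[u]$ with fraction field $K$.

Let $\rho:\mathcal K[u]\to\mathcal K$ be evaluation at $u=0$. Let $\Theta$ be the set of nonzero functions of the form
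$$\rho(e_{-\alpha}g/g)\qquad\text{or}\qquad\rho(e_{-\alpha}u_\beta),$$
where $g$ is a $B$-eigenfunction, $\alpha$ and $\beta$ are roots of $P_u$, and $\alpha$ is simple. These are eigenfunctions, of weights $-\alpha$ and $-\alpha-\beta$ respectively.

For $w=(v,\xi)$, define the Gauss extension $\widetilde w$ on $\mathcal K[u]$ as the minimum of $w$ on the coefficients.

**Proposition 4.1.** *The valuation $w$ is invariant if and only if $w(\theta)\ge0$ for all $\theta\in\Theta$. Its invariant extension is then $\widetilde w$.*

*Proof.* Let $w'$ be an invariant extension. Then $w'(u_\beta)\ge0$, so $w'\ge\widetilde w$. Each $\partial/\partial u_\beta$ is a $k[u]$-linear combination of elements of $\mathrm{Lie}\,P_u$, hence is bounded. Taylor's formula writes each coefficient of a polynomial as a $k[u]$-linear combination of its derivatives, so $w'=\widetilde w$. The inequalities now follow from the boundedness of $e_{-\alpha}$.

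Conversely, assume the inequalities. The group $P$ preserves the span of $1$ and the $u_\beta$, and acts on each $F\chi_\mu$ by a character. So $\widetilde w$ is $P$-invariant and $\mathfrak p$ is bounded. As $P_u$ is transitive on the $u$-space,
$$\widetilde w(a)=\min_{p\in P_u}w(\rho(pa)).$$
By the hypothesis and the Leibniz rule, $w(\rho(e_{-\alpha}a))\ge\widetilde w(a)$ for all $a\in\mathcal K[u]$. Since $\mathrm{Ad}(p)e_{-\alpha}\in e_{-\alpha}+\mathfrak b$, it follows that
$$w\big(\rho(p\,e_{-\alpha}a)\big)\ge\widetilde w(pa)=\widetilde w(a)\qquad(p\in P_u).$$
Hence $e_{-\alpha}$ is bounded, and so is all of $\mathfrak g$. The filtration of $A$ defined by $\widetilde w$ is therefore $\mathfrak g$-stable, hence $G$-stable. ∎

### §4.2. The walls

**Lemma 4.2.** *Let $v$ be geometric and let $D$ be a nonzero derivation of $F$. Then $\min_\phi v(D\phi/\phi)$ exists, and it does not change when $v$ and $D$ are extended to a finite extension of $F$.*

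*Proof.* We may assume that $v\ne0$. Choose $z_0$ with $v(z_0)\neq0$, and units $z_1,\dots,z_m$ lifting a transcendence basis of the residue field. In characteristic 0, the forms $d\log z_i$ are a basis of the module of logarithmic differentials of the valuation ring. This module contains every $d\log\phi$. So the minimum equals $\min_iv(Dz_i/z_i)$. The same $z_i$ serve in a finite extension. ∎

*Proof of Theorem 1.3.* Fix $v$. Only finitely many weights occur in $\Theta$, and $v$ is discrete. So the nonempty set described in Proposition 4.1 is cut out by finitely many of the inequalities $w(\theta)\ge0$.

By Knop's theorem, its facets are parallel to the hyperplanes $\sigma^\perp$, $\sigma\in\Sigma$. We therefore need only the nonempty subsets $\Theta_\sigma\subset\Theta$ of functions whose weight is a negative multiple of $\sigma$.

Also, $\Sigma$ spans the same cone as the negatives of the weights of $\Theta$. This cone lies in $\mathbb Q_{\ge0}S$ and contains every mobile root. Hence the mobile roots span extremal rays, and are spherical roots.

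*Case 1: $\sigma=\alpha$ is mobile.* Write $e=e_{-\alpha}$. The inequality in $(*)$ says that $w(e\phi/\phi)\ge0$ for $\phi\in F^\times$, and is clearly necessary. Assume that it holds. We must show that $w\ge0$ on $\Theta_\alpha$.

Let $n=\langle\lambda,\alpha^\vee\rangle$, and let $m=\langle\mu,\alpha^\vee\rangle$ for $g$ of weight $\mu$. The elements of $\Theta_\alpha$ are among
$$\frac{eg}{g}-\frac mn\,\frac{ef}{f},\qquad\frac{e^2f}{f}-\frac{n-1}{n}\Big(\frac{ef}{f}\Big)^2.\tag{2}$$
Indeed, these expressions are $U$-invariant and have the required images under $\rho$.

By Rosenlicht's theorem, there is a subvariety $Q\subset\mathrm{Spec}\,A$ of dimension $\mathrm{trdeg}\,K^{P_\alpha}$ with $P_\alpha Q$ dense. Pull back functions along
$$(t,s,q)\longmapsto t\exp(se)\,q,\qquad(t,s,q)\in T\times\mathbb A^1\times Q.$$
The $U$-translates of the image are dense. So this embeds $\mathcal K$ in
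$$\mathcal K'=\bigoplus_{\mu\in\Lambda}F'\,\mu(t)^{-1},\qquad F'=k(Q)(s),$$
and it transforms $e$ into $-\alpha(t)\,\partial/\partial s$.

The field $K^{P_\alpha}$ is algebraically closed in $K$, and it differs from $F$ because $\alpha$ is mobile. Comparing transcendence degrees, $F'$ is finite over $F$. Extend $v$ to $F'$, and hence $w$ to $\mathcal K'=F'\otimes_F\mathcal K$.

The derivation $\alpha(t)\,\partial/\partial s$ is bounded on $F$, hence on $F'$ by Lemma 4.2. It kills the characters of $T$, so it is bounded on $\mathcal K'$. Therefore $w\ge0$ on the functions (2).

*Case 2: $\sigma$ is not proportional to a mobile root.* We claim that any two elements of $\Theta_\sigma$ have positive powers which differ by a constant factor. Granting this, choose any $\theta\in\Theta_\sigma$, scale $\sigma$ so that $\theta$ has weight $-\sigma$, and define $\phi_\sigma$ by
$$\theta=\phi_\sigma\chi_{-\sigma}.$$
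All the inequalities from $\Theta_\sigma$ then reduce to $\langle\sigma,\xi\rangle\le v(\phi_\sigma)$.

To prove the claim, choose an integral $\xi_0$ which is zero on $\sigma$ and negative on the other spherical roots. The valuation $(0,\xi_0)$ is invariant. Let $A'$ be the associated graded ring of $A$ for its extension. It is a domain with a $G$-action, and $A'^U=A^U$ by complete reducibility. In particular, $A'$ is finitely generated.

By Proposition 4.1, the ring $\mathcal K[u]$ is the same for $A'$ as for $A$, and $e_{-\alpha}$ now acts by its component of degree zero for $\xi_0$. So the functions in $\Theta_\sigma$ are unchanged, and the other elements of $\Theta$ are replaced by zero. In particular, every $e_{-\alpha}$ now kills $F$.

Thus all $B$-invariant rational functions on $\mathrm{Spec}\,A'$ are $G$-invariant, and the general orbits are spherical. By [A-B, Theorem 3.1], a $G$-variety has only finitely many conjugacy classes of spherical stabilizers. Hence there is a dominant equivariant map
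$$G/J\times Q'\longrightarrow\mathrm{Spec}\,A',$$
with $G/J$ spherical and with trivial action on the variety $Q'$.

Every eigenfunction on this product is an eigenfunction on $G/J$ times a function on $Q'$. The second factor cancels in $e_{-\alpha}g/g$ and in $u_\beta$. The map $\rho$ only involves translating by the element of $P_u$ determined by $u$. It follows that each $\theta\in\Theta_\sigma$ pulls back to an eigenfunction on $G/J$. Such a function is determined up to a constant by its weight, which proves the claim. ∎

**Example.** Let $K=k(G)$ with $G$ adjoint. All simple roots are mobile. If $E$ is a component of $\Delta$, the corresponding boundary divisor of $X(Y,\Delta)$ has $w(\tau_\alpha)=0$ for all $\alpha$. It is the apex of Knop's cone over $\mathrm{ord}_E$.

### §4.3. Normal affine models

With the valuations known, Theorem 1.4 follows by the method of [L-V] and [Ti].

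*Proof of Theorem 1.4.* Let $A$ be the coordinate ring of a normal affine model. Then $A^U$ is finitely generated and normal, with the same fraction field as $\mathcal K$. So it equals some $R(\mathfrak D)$. It generates $A$ as a $G$-module, which gives injectivity.

Eigenfunctions have poles only along $B$-stable divisors. Hence $A^U$ is cut out in $\mathcal K$ by the colors and the $G$-stable prime divisors of $\mathrm{Spec}\,A$. A defining family of valuations of finite character for a Krull domain contains its essential valuations. Both conditions follow, by Theorem 1.3.

Conversely, let $R=R(\mathfrak D)$ satisfy the conditions. Define $A\subset K$ as the ring of functions which

— have poles only along $G$-stable divisors of a fixed normal model;

— are nonnegative under the extension of every invariant $(v,\xi)$ that is nonnegative on $R$.

This ring is integrally closed. It is a rational $G$-module, since each of its elements is regular on an invariant open set.

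Condition (1) gives $R\subset A^U$. Condition (2) and Theorem 1.3 give $A^U\subset R$. So $A^U=R$, and $A$ is generated by the $G$-span of finitely many generators of $R$. Finally, the fraction field of $A$ is $G$-stable and contains $\mathcal K$. It therefore contains the coordinate ring of any affine model, and equals $K$. ∎

**Example.** For $K=k(\mathrm{SL}(2))$, the eigenfunctions are the homogeneous rational functions in two variables $a,b$. Over the point $a=0$, condition $(*)$ reads $w(a)+w(b)\le0$. For rational $h>0$, the algebra spanned by the monomials $a^ib^j$ with $0\le j\le hi$ has one extremal valuation which is not a color, namely $w(a)=h$, $w(b)=-1$. So it comes from an embedding of $\mathrm{SL}(2)$ exactly when $h\le1$. These are Popov's embeddings of height $h$ [Po].
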